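\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spc}{SPC}
\newcommand{\eps}{\varepsilon}
\newcommand{\pname}[1]{\textup{\textsc{#1}}}

\title{A Tight Fixed-Parameter Approximation Scheme for $k$-Center\\
in Low Highway Dimension Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \pname{$k$-Center} in graphs of highway dimension $h$, in the weak
sense that every scale has a locally $h$-sparse shortest path cover.
Feldmann~[Algorithmica 2019] gave a $3/2$-approximation for these graphs that
runs in time $2^{O(kh\log h)}\cdot n^{O(1)}$. He asked whether the ratio can be
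improved, and whether a ratio below $2$ is possible with $h$ as the only
parameter.

We answer both questions. For every $0<\eps<1$ we compute a
$(1+\eps)$-approximation deterministically in time
$(2/\eps)^{O(kh)}\cdot n^{O(1)}$, without being given $h$ or any shortest path
cover. Earlier approximation schemes need a more restrictive definition of the
highway dimension and are slower. Under ETH our exponent is optimal up to a
universal constant factor, for every ratio strictly between $1$ and $2$. We also
show that a $(2-\eps)$-approximation is NP-hard to compute on graphs of constant
highway dimension, as conjectured by Disser, Feldmann, Klimm, and K\"onemann.

The scheme extends to \pname{weighted $k$-Center} and \pname{$k$-Supplier}, also
in the presence of outliers.
\end{abstract}

\section{Introduction}

An instance of \pname{$k$-Center} consists of a connected graph $G=(V,E)$ on $n$
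vertices with positive rational edge lengths, and an integer $1\le k<n$. We write
$\dist$ for the shortest-path distance, $B_v(r)$ for the set of vertices within
distance $r$ of $v$, and $B_S(r)=\bigcup_{v\in S}B_v(r)$. A \emph{solution} is a
set $C$ of at most $k$ vertices, called \emph{centers}. Its \emph{cost}, which is
to be minimized, is the least $r$ with $B_C(r)=V$.

A $2$-approximation can be found in polynomial time~\cite{HS}. In general graphs
any better ratio is W[2]-hard for parameter $k$~\cite{Feldmann}, so one has to use
some structure of the input. For transportation networks, Abraham et
al.~\cite{AFGW} proposed the highway dimension, which expresses that long routes
pass through a sparse set of junctions. We adopt the version of
Feldmann~\cite{Feldmann}, which is implied by the other common definitions based
on exact shortest paths (see~\cite[Section~9]{FFKP}).

\begin{dfn}\label{dfn:spc}
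A \emph{shortest path cover} for scale $r>0$ is a set $\spc(r)\subseteq V$ that
contains a vertex of every shortest path with length in $(r,2r]$. Its elements are
called \emph{hubs}. It is \emph{locally $h$-sparse} if
$|\spc(r)\cap B_v(2r)|\le h$ for all $v\in V$. The \emph{highway dimension} of $G$
is the least $h$ for which every scale has such a cover.
\end{dfn}

The main theorem of~\cite{Feldmann} is a $3/2$-approximation in time
$2^{O(kh\log h)}\cdot n^{O(1)}$. Computing an optimum solution is W[1]-hard for the
parameter $(k,h)$~\cite{FM}. Becker, Klein, and Saulpic~\cite{BKS} obtained a
$(1+\eps)$-approximation in time $f(k,h,\eps)\cdot n^{O(1)}$ under a stronger
assumption: for some constant $c>4$, the shortest paths longer than $r$ inside any
ball of radius $cr$ can be hit by $h$ vertices. We call this the \emph{restrictive
definition}. Whether any ratio below $3/2$ is achievable under
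Definition~\ref{dfn:spc} was left open in~\cite{Feldmann}. Our main result gives
every ratio above $1$, and for fixed $\eps$ it also removes the factor $\log h$
from the exponent. Throughout, $n^{O(1)}$ stands for a polynomial in the input size.

\begin{thm}\label{thm:alg}
There is a deterministic algorithm that, given $G$, $k$, and $0<\eps<1$, computes
a $(1+\eps)$-approximation for \pname{$k$-Center} in time
$(2/\eps)^{O(kh)}\cdot n^{O(1)}$, where $h$ is the highway dimension of $G$.
\end{thm}

The algorithm is not told $h$, needs no oracle for hubs, and does not assume that
shortest paths are unique. It is also faster than the scheme of~\cite{BKS} where
that scheme applies. The latter runs a dynamic program on a graph of treewidth
$(k+h)^{O(\log(1/\eps))}$ (see~\cite{BJKW} for this form of the bound), in time
exponential in the treewidth.

Our second result shows that the exponent $kh\log(2/\eps)$ is the right one. It
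cannot be reduced by more than a constant factor, even if we allow a constant
power of the time $n^k$ taken by exhaustive search.

\begin{thm}\label{thm:eth}
Assuming the exponential time hypothesis (ETH), there are constants $\gamma>0$ and
$k_0$ with the following property. For every fixed even $k\ge k_0$ and every fixed
$0<\eps<1$, no algorithm computes a $(1+\eps)$-approximation for \pname{$k$-Center}
in time $O\big((2/\eps)^{\gamma kh}\cdot n^{\gamma k}\big)$.
\end{thm}

Thus the ratio $2$ takes polynomial time, while each fixed ratio in $(1,2)$ takes
time $2^{\Theta(kh)}\cdot n^{O(1)}$ in the worst case. The hard instances have $h$
large compared to $k$. We return to the opposite regime in Section~\ref{sec:open}.

The other question of~\cite{Feldmann} is whether the parameter $h$ alone suffices
to get below the ratio $2$. NP-hardness was shown there for $h=O(\log^2 n)$, and
Disser et al.~\cite{DFKK} conjectured that it holds for constant~$h$. We prove their
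conjecture.

\begin{thm}\label{thm:const}
There is a constant $h_0$ such that for every $\eps>0$ it is NP-hard to compute a
$(2-\eps)$-approximation for \pname{$k$-Center} on graphs of highway dimension at
most $h_0$. The same holds for the restrictive definition, with $h_0$ depending only
on $c$.
\end{thm}

\subsection{Used techniques}

Let $\rho$ be the optimum cost. The algorithm of~\cite{Feldmann} works with the
hubs of the single scale $\rho/2$, of which the whole graph has at most $kh$. We
show in Proposition~\ref{prop:barrier} that sparsity at this scale and above cannot
give a ratio below $3/2$. Smaller scales must be used, but their total number of
hubs need not be bounded in terms of $k$ and $h$.

We therefore look for hubs only on demand. The algorithm keeps a list of
\emph{requests}, each asking for a center within some distance of some vertex. It
computes a solution satisfying the list, and uses a vertex left uncovered by this
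solution to extend the list. The paths it examines always start near an optimum
center and end near one of a few vertices that we call \emph{anchors}. Only $O(kh)$
hubs, taken from four scales, lie on such paths.

These hubs are never computed exactly. A path that is not yet accounted for contains
a new hub, and guessing its position along the path up to an error of $O(\eps\rho)$
takes $O(1/\eps)$ attempts. The result is a search tree of depth $O(kh)$ whose degree
depends only on $\eps$.

The alternation between candidate solutions and uncovered vertices is known from the
work of B\u{a}doiu, Har-Peled, and Indyk~\cite{BHI}, Fabia\'nski et al.~\cite{FPST},
and Abbasi et al.~\cite{Abbasi}. The use of \pname{Set Cover} over a small universe of
hubs comes from~\cite{Feldmann}. What we add is the use of anchors and guessed hub
positions, which keeps the number of rounds linear in $kh$.

For Theorem~\ref{thm:eth} we split a formula into parts and let one center choose an
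assignment for each part, as is done for \pname{Dominating Set} in~\cite{PW}. As
in~\cite{FM}, two centers compare numbers by covering a path from its two ends. Such a
path compares $\Theta(\log(2/\eps))$ bits, and we arrange that it needs only $O(1)$
hubs and that any ball sees only an $O(1/k)$ fraction of these paths.

For Theorem~\ref{thm:const} we add a hierarchy of shortcuts to a grid. The hierarchy
in~\cite{Feldmann} nearly preserves all distances, which causes the logarithmic factors
there. A reduction only needs to preserve distances below $2\rho$, however. We can thus
make each level twice as fast as the previous one, much as in the model of road
formation of~\cite{AFGW}.

\subsection{Generalizations}

In Section~\ref{sec:general} we extend the scheme to \pname{weighted $k$-Center}, for
which~\cite{Feldmann} obtains the ratio $2$, and to \pname{$k$-Supplier}, which is
posed there as an open problem. We also bound the $\eps$-scatter dimension of graphs
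satisfying Definition~\ref{dfn:spc}. By~\cite{Abbasi} this gives approximation schemes,
albeit much slower ones, for \pname{$k$-Median}, \pname{$k$-Means}, and all other
monotone norm objectives.

\subsection{Related work}

The embedding of~\cite{BKS} builds on that of Feldmann et al.~\cite{FFKP}. It was later
used for coresets~\cite{BJKW} and for \pname{$k$-Supplier} with outliers~\cite{FV}. With
capacities, \pname{$k$-Center} has no approximation scheme for the parameter $(k,h)$
unless FPT${}={}$W[1]~\cite{FV}. Bhore, Gadekar, and Inamdar~\cite{BGI} report the
observation that bounded highway dimension implies bounded scatter dimension, and note
that no proof is publicly available. We give a proof under Definition~\ref{dfn:spc}, but
claim no priority for the observation. Finding a sparsest shortest path cover for a given
scale is W[1]-hard~\cite{BDFGZ}, which is one reason to avoid computing hubs. Feldmann and
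Filtser~\cite{FF} introduced a different notion of highway dimension, in which only
approximate shortest paths have to be hit. Our algorithm does not address that notion.

\section{Hubs, marks, and requests}\label{sec:tools}

For the analysis, fix a locally $h$-sparse cover $\spc(r)$ for each scale $r$. Since $G$
has an edge, $h\ge1$. The following observation replaces a global bound on the number of
hubs.

\begin{lem}\label{lem:hubs}
Let $S\subseteq V$ and $t>0$. Every shortest path that has length in $(3t/4,t]$ and both
ends in $B_S(t)$ lies in $B_S(3t/2)$ and contains a hub of $\spc(3t/4)$. The set
$B_S(3t/2)$ contains at most $h|S|$ hubs of $\spc(3t/4)$.
\end{lem}
\begin{proof}
Each vertex of the path is within distance $t/2$ of one of its ends. The other claims are
Definition~\ref{dfn:spc} for $r=3t/4$.
\end{proof}

For each pair $u,v$ fix an arbitrary shortest path $P(u,v)$. Given a precision $\delta>0$,
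group the vertices $w$ of $P(u,v)$ by the value $\lfloor\dist(u,w)/\delta\rfloor$ and choose
one vertex from each group. We call these the \emph{marks} of $P(u,v)$. A path of length
$\ell$ has at most $1+\ell/\delta$ marks, and each of its vertices is within distance
$\delta$ of a mark. The next lemma shows that a mark can stand in for any nearby hub.

\begin{lem}\label{lem:detour}
Let $q,c,y\in V$ and $C\subseteq V$. If $P(q,c)$ meets $B_y(\delta)$ and
$\dist(y,C)\le\dist(y,c)+\delta$, then $\dist(q,C)\le\dist(q,c)+3\delta$.
\end{lem}
\begin{proof}
Let $w$ be a vertex of $P(q,c)$ in $B_y(\delta)$. Then $\dist(q,y)\le\dist(q,w)+\delta$ and
$\dist(y,C)\le\dist(w,c)+2\delta$. Add the two inequalities.
\end{proof}

A \emph{request} is a pair $(y,d)$ with $y\in V$ and $d\ge0$. A set $C$ \emph{satisfies} it
if $\dist(y,C)\le d$, where $\dist(y,\emptyset)=\infty$. Satisfying a list of requests is a
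\pname{Set Cover} problem, to which the usual dynamic program applies
(see~\cite[Section~6.1]{book}).

\begin{lem}\label{lem:dp}
A smallest set satisfying a list $Q$ of $m$ requests can be found in time
$2^m(m+n)^{O(1)}$. In the same time we can find, for given $F\subseteq V$ with nonnegative
weights, a lightest set of at most $k$ vertices of $F$ satisfying $Q$, if there is one.
\end{lem}
\begin{proof}
Let $Q_v$ be the requests satisfied by $\{v\}$, and let $f(j,Q')$ be the least weight of at
most $j$ vertices of $F$ satisfying $Q'\subseteq Q$. Then $f(j,\emptyset)=0$. For
$Q'\ne\emptyset$ we have $f(0,Q')=\infty$, and $f(j,Q')$ is the minimum over $v\in F$ of
$f(j-1,Q'\setminus Q_v)$ plus the weight of $v$. The first claim is the case of $F=V$, unit
weights, and $j=n$.
\end{proof}

\section{The fixed-parameter approximation scheme}\label{sec:alg}

We design a \emph{test} for a radius $\rho>0$. It either returns a solution of cost at most
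$(1+\eps)\rho$ or fails, and it may fail only if no solution of cost at most $\rho$ exists.
Scaling the edge lengths does not change $h$, so we let $\rho=1$. At first we assume that
$h$ is known. Put
\[
\delta=\eps/3,\qquad m=9kh,\qquad
T=\left\{1,\ \tfrac34,\ \tfrac9{16},\ \tfrac{27}{64}\right\}.
\]
As $\frac34\cdot\frac{27}{64}<\frac13$, the intervals $(3t/4,t]$ with $t\in T$ cover
$(1/3,1]$.

The test is Algorithm~\ref{alg:test}. Besides the list $Q$ of requests it keeps, for each
$t\in T$, a set $Z_t$ of anchors and a set $Y_t$ of marks that represent the hubs found so
far. A \emph{guess} means that all options are tried in separate branches. The test fails if
all branches abort. We call an iteration of the outer loop a \emph{round}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{The test for radius $1$. A branch also aborts as soon as $Q$ has more than $m$
entries.}\label{alg:test}
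$Q\gets$ empty list; $Y_t\gets\emptyset$ and $Z_t\gets\emptyset$ for all $t\in T$\;
\While{true}{
  $C\gets$ a smallest set satisfying $Q$\label{ln:dp}\;
  \lIf{$|C|>k$}{abort}
  \lIf{$B_C(1+\eps)=V$}{\Return $C$}
  $q\gets$ a vertex with $\dist(q,C)>1+\eps$\;
  guess $t\in T\cup\{1/3\}$\;
  \eIf{$t=1/3$}{
    append $(q,1/3)$ to $Q$\;
  }{
    guess whether to add $q$ to $Z_t$\;
    \While{some $v\in B_{Z_t}(t)$ has $\dist(q,v)\in(3t/4,t]$ and
           $P(q,v)\cap B_{Y_t}(\delta)=\emptyset$}{
      guess a mark $y$ of $P(q,v)$ and a value
        $d\in\{0,\delta,2\delta,\dots,\lceil2/\delta\rceil\delta\}$\;
      add $y$ to $Y_t$ and append $(y,d)$ to $Q$\;
    }
  }
  \lIf{no request was appended in this round}{abort}
}
\end{algorithm}

Any returned set is a solution of cost at most $1+\eps$. Now suppose that a solution $C^*$ of
cost at most $1$ exists. We describe a branch, called the \emph{correct branch}, and show that
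it does not abort. In a round with uncovered vertex $q$, let $c$ be a center of $C^*$ closest to
$q$. The guesses are as follows.
\begin{enumerate}
\item The value $t$ is the smallest element of $T\cup\{1/3\}$ with $\dist(q,c)\le t$. If
$t\in T$, this implies $\dist(q,c)\in(3t/4,t]$.
\item If $t\in T$, then $q$ is added to $Z_t$ exactly if $c\notin B_{Z_t}(t)$. In either case
$c\in B_{Z_t}(t)$ afterwards.
\item In each iteration of the inner loop, select a hub $x\in\spc(3t/4)$ on $P(q,v)$. Then $y$
is a mark with $\dist(x,y)\le\delta$, and $d$ is $\dist(y,C^*)$ rounded up to a multiple of
$\delta$. This value is available, since $\dist(y,C^*)\le\dist(y,q)+\dist(q,c)\le2$.
\end{enumerate}
The set $C^*$ satisfies every request made on this branch, so $|C|\le k$ in every round. The next
two lemmas exclude the other two reasons to abort.

\begin{lem}\label{lem:progress}
On the correct branch, every round that does not return a solution appends a request.
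\end{lem}
\begin{proof}
This is clear for $t=1/3$. Let $t\in T$ and suppose that the inner loop is not entered. The vertex
$v=c$ meets the first two conditions of that loop. Hence $P(q,c)$ meets $B_y(\delta)$ for some $y$
that was added to $Y_t$ in an earlier round. The current set $C$ satisfies the request made then,
and so $\dist(y,C)\le\dist(y,C^*)+\delta\le\dist(y,c)+\delta$. Lemma~\ref{lem:detour} gives
$\dist(q,C)\le t+3\delta\le1+\eps$, contrary to the choice of $q$.
\end{proof}

\begin{lem}\label{lem:count}
On the correct branch at most $k+8kh\le m$ requests are appended.
\end{lem}
\begin{proof}
Suppose that two rounds with $t=1/3$ have the same center $c$. Let $q'$ be the uncovered vertex of
the earlier round and $q$ that of the later one. The set $C$ of the later round satisfies
$(q',1/3)$, so
\[
\dist(q,C)\le\dist(q,c)+\dist(c,q')+\dist(q',C)\le1,
\]
a contradiction. Thus at most $k$ rounds have $t=1/3$.

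Now fix $t\in T$ and any moment of the execution. Each addition to $Z_t$ has brought a new center of
$C^*$ into $B_{Z_t}(t)$, so $|Z_t|\le k$. Every path $P(q,v)$ processed so far with this value of $t$
has $q\in B_{C^*}(t)$ and $v\in B_{Z_t}(t)$. By Lemma~\ref{lem:hubs} for $S=C^*\cup Z_t$, the hubs
selected on these paths belong to a set of size at most $2kh$. No hub is selected twice: once selected
it lies in $B_{Y_t}(\delta)$, which all later paths avoid. So each of the four values of $t$ accounts
for at most $2kh$ requests.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg} when $h$ is known]
By Lemmas~\ref{lem:progress} and~\ref{lem:count} the correct branch returns a solution, so
Algorithm~\ref{alg:test} is a test. Any branch has at most $m+1$ rounds and at most $m+1$ iterations of
the inner loop in total. A round has $9$ options for $t$ and the anchor. An inner iteration has at most
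$(1+1/\delta)(2+2/\delta)\le32/\eps^2$ options. There are thus at most $(288/\eps^2)^{m+1}$ branches,
and each takes time $2^m(m+n)^{O(1)}$ by Lemma~\ref{lem:dp}. The total is
$(2/\eps)^{O(kh)}\cdot n^{O(1)}$. The optimum cost is one of the at most $\binom n2$ positive distances
of $G$. We test these in increasing order and output the first solution found.
\end{proof}

So far $h$ was needed only to set the limit $m$. Trying increasing limits is not enough to remove it,
since a failure caused by a small limit says nothing about the optimum. Instead we compute a sufficient
limit from the graph.

\begin{proof}[Proof of Theorem~\ref{thm:alg} when $h$ is not known]
We compute a $(1+\eps)^2$-approximation for $\eps\le1/5$. Applying this with $\eps/5$ in place of $\eps$
gives the theorem.

Start with a $2$-approximation~\cite{HS}. If the current solution $C_0$ has cost $R$, test the radius
$R/(1+\eps)^2$. A success gives a solution of cost at most $R/(1+\eps)$, with which we continue. After
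$O(1/\eps)$ steps a test fails, and then $C_0$ is a $(1+\eps)^2$-approximation. When the tested radius is
scaled to $1$, the cost of $C_0$ is $(1+\eps)^2\le3/2$. So $B_{C_0}(3/2)=V$, and hence
$|\spc(3/4)|\le kh$. Using this, we modify Algorithm~\ref{alg:test} in two ways.

\emph{The value $t=1$.} With $\delta=\eps/3$ we first find a set $Y$ such that $B_Y(\delta)$ meets every
path $P(u,v)$ of length in $(3/4,1]$. Starting from $Y=\emptyset$, pick a path that is not met and branch
on which of its marks to add. Explore this tree breadth-first and stop at the first set that meets all the
paths. A branch that always adds a mark within distance $\delta$ of a hub of $\spc(3/4)$ on the picked path
brings a new hub into $B_Y(\delta)$ in each step. Hence the search stops with $|Y|\le kh$ after time
$(2/\eps)^{O(kh)}\cdot n^{O(1)}$.

We initialize $Q$ with one request $(y,d)$ for each $y\in Y$, guessing $d$ as before, and remove the option
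$t=1$. On the correct branch $d$ is again $\dist(y,C^*)$ rounded up. By Lemma~\ref{lem:detour} no uncovered
vertex $q$ then has $\dist(q,C^*)\in(3/4,1]$, so the removed option is not needed.

\emph{The values $t\in T\setminus\{1\}$.} For these we use the precision $\delta=1/12$. As $t+3\delta\le1$,
Lemma~\ref{lem:progress} remains valid. By linear programming we compute the least $\lambda$ for which there
are weights $w_t\colon V\to\mathbb R_{\ge0}$, for the three values of $t$, such that
\[
w_t(P(u,v))\ge1\ \text{ whenever }\dist(u,v)\in(3t/4,t],
\qquad w_t(B_v(3t/2))\le\lambda\ \text{ for all }v\in V.
\]
The indicator functions of the covers $\spc(3t/4)$ show that $\lambda\le h$. A path in the inner loop now has
at most $10$ marks. So for some mark $y$ the set $P(q,v)\cap B_y(\delta)$ has weight at least $1/10$, and we
let the correct branch choose this mark. For fixed $t$ the resulting sets are pairwise disjoint, because later
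paths avoid $B_{Y_t}(\delta)$. By Lemma~\ref{lem:hubs} they lie in $B_{C^*\cup Z_t}(3t/2)$, which has weight
at most $2k\lambda$. Each of the three values therefore accounts for at most $20k\lambda$ requests.

As before, at most $k$ rounds have $t=1/3$. The correct branch thus respects the limit
$m=|Y|+k+\lfloor60k\lambda\rfloor$. This limit can be computed without knowing $h$ and is at most $62kh$, so
the running time is bounded as before.
\end{proof}

\section{Hardness results}\label{sec:hard}

We first explain why scales below half the optimum are needed. The following shows that the ratio $3/2$
of~\cite{Feldmann} is the best possible for the hubs used there.

\begin{prop}\label{prop:barrier}
For every $0<\eps\le1/2$ it is W[2]-hard for parameter $k$ to compute a $(3/2-\eps)$-approximation for
\pname{$k$-Center}, even if $k+2$ given vertices hit all shortest paths longer than half the optimum cost.
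\end{prop}
\begin{proof}
It is W[2]-hard to decide whether $k$ sets of a family $\mathcal S$ cover
$U=\bigcup\mathcal S\neq\emptyset$~\cite{book}. Let $\eta=\eps/3$. The vertices are the elements of $U$, the
members of $k$ copies $\mathcal S_1,\dots,\mathcal S_k$ of $\mathcal S$, and $x,y,p_1,\dots,p_k$. Join each
set to its elements by edges of length $1/2$. Join $x$ to all elements and $y$ to all sets by edges of length
$1/2-\eta$. Join $p_i$ to all of $\mathcal S_i$ by edges of length $1$.

A set cover, with one set taken from each copy, is a solution of cost $1$. A solution of cost below
$3/2-2\eta$ has exactly one center in each $\mathcal S_i\cup\{p_i\}$. Such a center is at distance at least
$3/2-2\eta$ from an element unless it is a set containing that element. So the solution yields a set cover.

The optimum is at least $1$, because a cheaper solution would consist of $p_1,\dots,p_k$ and cover nothing
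else. Two consecutive edges of length $1/2$ can be shortcut through $x$ or $y$. Hence $x,y,p_1,\dots,p_k$ hit
all shortest paths longer than $1/2$.
\end{proof}

\subsection{The running time is optimal}

By the sparsification lemma~\cite{IPZ}, ETH implies that for some $\sigma>0$ the satisfiability of $3$-CNF
formulas with $M$ clauses cannot be decided in time $O(2^{\sigma M})$. Fix $k=2g$ and $0<\eps<1$. We choose a
rational $\eta>0$ and a power of two $D=2^b\ge2$ as follows.
\begin{itemize}
\item If $\eps<1/50$, let $\eta=1/25$ and let $D$ be the largest power of two with $\eta/D>\eps$.
\item If $\eps\ge1/50$, let $D=2$ and let $\eta\le1/25$ be so small that $1+\eps<2-14\eta$.
\end{itemize}
In both cases
\begin{equation}\label{eq:par}
\eta\le1/25,\qquad 1+\eps<2-14\eta,\qquad 2/\eps\le100D\le2^{8b}.
\end{equation}

Split the clauses of a given formula into $g$ groups of at most $s=\lceil M/g\rceil$ clauses. Let $A_i$ be the
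set of assignments to the at most $3s$ variables of group $i$ that satisfy this group. We treat the sets $A_i$
as disjoint, and may assume that none is empty. For each variable, list the groups containing it in increasing
order, and put the variable into a set $X_{ij}$ whenever $i<j$ are consecutive in this list. Cut each $X_{ij}$
into $\lceil|X_{ij}|/b\rceil$ \emph{blocks} of at most $b$ variables. Each group is involved in at most $6s/b+g$
blocks. Read in binary, the values that an assignment $a$ gives to a block $\beta$ form a number
$a(\beta)\in\{0,\dots,D-1\}$. The formula is satisfiable if and only if there are $a_i\in A_i$ with
$a_i(\beta)=a_j(\beta)$ for every block $\beta$ of every $X_{ij}$.

The graph $G$ has a vertex for each assignment in each $A_i$. For every block $\beta$ of $X_{ij}$ it has two
\emph{comparators}, $(\beta,i,j)$ and $(\beta,j,i)$, both said to be \emph{attached} to $i$ and $j$. A
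comparator $(\beta,i,j)$ is a path $u_1,\dots,u_{D-1}$ with edges of length $\mu=\eta/D$, connected as follows.
\begin{itemize}
\item Each $a\in A_i$ with $a(\beta)\ge1$ is joined to $u_1$ by an edge of length $1-(a(\beta)-1)\mu$.
\item Each $a'\in A_j$ with $a'(\beta)\le D-2$ is joined to $u_{D-1}$ by an edge of length
$1-(D-2-a'(\beta))\mu$.
\end{itemize}
These lengths lie in $(1-\eta,1]$. The routes from $a$ and from $a'$ to $u_l$ that use these edges and then
follow the comparator have lengths
\begin{equation}\label{eq:routes}
1+(l-a(\beta))\mu\qquad\text{and}\qquad 1+(a'(\beta)+1-l)\mu,
\end{equation}
respectively. At most $\Delta=12s/b+2g$ comparators are attached to any group.

Finally, each group $i$ has four \emph{special} vertices $p_i,p_i',x_i,y_i$. Edges of length $1$ join $p_i$ and
$y_i$ to all of $A_i$, and $p_i'$ to $y_i$. The vertex $x_i$, which serves to keep the highway dimension low, is
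joined
\begin{itemize}
\item to all of $A_i$ by edges of length $1-7\eta$,
\item to all of $A_j$, for every $j\ne i$, by edges of length $1+4\eta$, and
\item to all vertices of the comparators attached to $i$ by edges of length $1-2\eta$.
\end{itemize}
We call the edges inside comparators \emph{short} and all others \emph{long}. Long edges have length at least
$1-7\eta$.

\begin{lem}\label{lem:gap}
If the formula is satisfiable, then $G$ has a solution of cost at most $1$. If $G$ has a solution of cost at most
$1+\eps$, then the formula is satisfiable.
\end{lem}
\begin{proof}
Given consistent assignments $a_i$, take the centers $a_i$ and $y_i$ for all $i$. Then $y_i$ covers $A_i$ and
$p_i'$, and $a_i$ covers $p_i$ and $x_i$. By~\eqref{eq:routes}, the vertex $u_l$ of a comparator $(\beta,i,j)$ is
covered by $a_i$ if $l\le a_i(\beta)$, and by $a_j$ if $l>a_j(\beta)=a_i(\beta)$.

Conversely, take a solution of cost at most $1+\eps$. By~\eqref{eq:par}, every vertex is joined to a center by a
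path of length at most $1+\eps$ with at most one long edge. Applied to $p_i$ and $p_i'$, this shows that each of
the $k$ disjoint sets $A_i\cup\{p_i\}$ and $\{y_i,p_i'\}$ contains a center. So each contains exactly one, and there
are no other centers. Let $a_i$ be the center in $A_i$, or any element of $A_i$ if $p_i$ is a center.

Suppose that $a_i(\beta)<a_j(\beta)$ for a comparator $(\beta,i,j)$, and let $l=a_i(\beta)+1$. The only possible
paths from a center to $u_l$ with at most one long edge are the routes in~\eqref{eq:routes} from $a_i$ and $a_j$.
If $\eps<1/50$, they have length at least $1+\mu>1+\eps$. Otherwise $D=2$, so $a_i(\beta)=0$ and $a_j(\beta)=1$,
and neither route exists. In both cases $u_l$ is not covered, a contradiction. Since each block has a comparator in
each direction, the assignments $a_i$ are consistent.
\end{proof}

\begin{lem}\label{lem:eth-hd}
The highway dimension of $G$ is at most $4\Delta+4g=48s/b+12g$.
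\end{lem}
\begin{proof}
We make the $4g$ special vertices hubs at every scale. Let $P$ be a shortest path that avoids them. It cannot contain
two assignments: the subpath between them would be longer than $2-2\eta$, while some $x_i$ connects them with length
at most $2-3\eta$. Nor can an assignment of $A_i$ be an inner vertex of $P$: its two edges on $P$ would have total
length more than $2-2\eta$, while $x_i$ connects its two neighbours with length $2-4\eta$. So if $P$ has an edge, it
is a subpath of a comparator, possibly extended by one edge from an end of the comparator to an assignment. In
particular $P$ is shorter than $1+\eta$, and scales $r\ge1+\eta$ need no further hubs.

For $\eta\le r<1+\eta$ we add the ends of all comparators. This gives a cover, because comparators are shorter than
$\eta$. We claim that each ball $B_v(2r)$ meets at most $2\Delta$ comparators, and hence contains at most
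$4\Delta+4g$ hubs. Since $2r<2+2\eta\le3(1-7\eta)$, a path of length at most $2r$ has at most two long edges. Let
$W_i=A_i\cup\{p_i,p_i',x_i,y_i\}$.
\begin{itemize}
\item Let $v$ lie on a comparator attached to $i$ and $j$. The first long edge of a path from $v$ leads to
$W_i\cup W_j$. The second can only enter a comparator attached to $i$ or $j$.
\item Let $v\in W_i$. To reach a comparator not attached to $i$ with two long edges, the first must lead to some $W_j$
with $j\ne i$, and the second from there to the comparator. Their total length is at least
$(1+4\eta)+(1-2\eta)>2r$.
\end{itemize}
This proves the claim.

For $r<\eta$ we add the ends of all comparators, and all $u_l$ for which $l$ is a multiple of
$\lfloor r/\mu\rfloor+1$. These vertices hit every subpath of a comparator that is longer than $r$, so we obtain a
cover. A ball of radius $2r$ is a single vertex or a subpath of a comparator of length at most $4r$. The regularly
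spaced hubs are more than $r$ apart, so the ball contains at most $4+2$ hubs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
For fixed $k$ and $\eps$ the graph has $n=O(2^{3s})$ vertices and can be built in time $2^{3s}M^{O(1)}$. This is
$O(2^{\sigma M})$ once $k$ is at least some $k_0$ that depends only on $\sigma$. By Lemma~\ref{lem:gap}, a
$(1+\eps)$-approximation decides whether the formula is satisfiable. By~\eqref{eq:par}, Lemma~\ref{lem:eth-hd}, and
$gs\le M+g$,
\[
(2/\eps)^{\gamma kh}\cdot n^{\gamma k}
\le 2^{16\gamma bg(48s/b+12g)}\cdot O(2^{6\gamma gs})=O(2^{774\gamma M}).
\]
For $\gamma=\sigma/774$ the assumed algorithm would contradict ETH.
\end{proof}

\subsection{Constant highway dimension}

A \emph{grid graph} is given by a finite set $V_0\subseteq\mathbb Z^2$, in which points at Euclidean distance $1$ are
adjacent. \pname{Dominating Set} is NP-hard on grid graphs~\cite{CCJ}. After translating the connected components, we
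may assume that $V_0\subseteq\{0,\dots,4^L-1\}^2$, where $L\ge1$ and $4^L=O(|V_0|)$.

We build a graph $G$ with levels $0,\dots,L$. Level $0$ is the given grid graph with unit edge lengths, and we write its
vertices as $(0,z)$. For $i\ge1$, level $i$ has a vertex $(i,z)$ for every $z\in\{0,\dots,4^{L-i}-1\}^2$, and an edge of
length $2^i$ between $(i,z)$ and $(i,z')$ whenever $\|z-z'\|_\infty=1$. Every vertex $(i,z)$ with $i<L$ is also joined to
its \emph{parent} $(i+1,\lfloor z/4\rfloor)$ by an edge of length $2^{i+1}$, where the rounding is coordinatewise. The
graph has polynomial size.

\begin{lem}\label{lem:pyramid}
For $r>0$ let $H_r$ consist of all vertices on the levels $i$ with $2^i>r/20$. Then $H_r$ hits every shortest path longer
than $r$, and for every vertex $v$ and every $c\ge2$,
\[
|H_r\cap B_v(cr)|\le(800c^2+1)^2\,(1+\log_2(20c)).
\]
\end{lem}
\begin{proof}
Call $4^iz$ the \emph{position} of $(i,z)$, and compare positions in the maximum norm. By construction, an edge of length
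$e$ changes the position by at most $e^2$.

Consider a shortest path of length $\ell$ whose highest level is $i$. For the first claim it suffices to show that
$\ell<20\cdot2^i$. If $i=L$, both ends are at distance less than $2^{L+1}$ from the single vertex of level $L$, and we are
done. Let $i<L$. All edges of the path have length at most $2^i$, so the positions of its ends differ by at most $2^i\ell$.
An end with position $\pi$ has the ancestor $(i+1,\lfloor\pi/4^{i+1}\rfloor)$, at distance less than $2^{i+2}$. The two
ancestors are joined by at most $2^i\ell/4^{i+1}+1$ edges of level $i+1$. Therefore
\[
\ell<2\cdot2^{i+2}+2^{i+1}\left(\frac{2^i\ell}{4^{i+1}}+1\right)=\frac\ell2+10\cdot2^i,
\]
as required.

For the second claim we may assume that $B_v(cr)\ne\{v\}$. Then each vertex of the ball is incident to an edge of length at
most $cr$. Edges incident to level $i$ have length at least $2^i$. So only levels with $r/20<2^i\le cr$ contribute, and there
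are at most $1+\log_2(20c)$ of these. A path of length at most $cr$ changes the position by at most $c^2r^2$, so all positions
in the ball lie in a square of side $2c^2r^2$. The vertices of a contributing level $i$ have distinct positions in
$4^i\mathbb Z^2$, where $4^i>r^2/400$. At most $(800c^2+1)^2$ of them fit into the square.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Lemma~\ref{lem:pyramid} with $c=2$ shows that $G$ has highway dimension at most $h_0=10^8$. With larger $c$ it gives a constant
bound under the restrictive definition.

Suppose we are asked for a dominating set of size at most $k'$. Let $k$ be $k'$ plus the number of vertices above level $0$.
These vertices together with such a dominating set form a solution of cost at most $1$. Conversely, all edges incident to a
vertex above level $0$ have length at least $2$. In a solution of cost less than $2$, each such vertex is therefore a center and
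covers only itself. The at most $k'$ remaining centers dominate the grid graph. So a $(2-\eps)$-approximation decides the
instance.
\end{proof}

If level $0$ is the full grid, then $G$ has treewidth at least $4^L$, while all its positive distances lie between $1$ and
$2^{L+2}$. Constant highway dimension thus does not imply a treewidth polylogarithmic in the aspect ratio. Such a bound does hold
for $h=1$~\cite{DFKK}.

\section{Generalizations of the \pname{$k$-Center} problem}\label{sec:general}

\textbf{Suppliers, weights, and outliers.} Suppose that we are given clients $K\subseteq V$, suppliers $F\subseteq V$ with
nonnegative weights, a budget $W$, and integers $k\ge1$ and $p\ge0$. A solution is a set $C\subseteq F$ of at most $k$ suppliers
of total weight at most $W$. Its cost is the least $r$ such that $B_C(r)$ contains all but at most $p$ clients. This includes
\pname{$k$-Supplier}. It also includes \pname{weighted $k$-Center}, where $K=F=V$, $p=0$, the weights are positive integers, and
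$W=k$.

\begin{thm}\label{thm:general}
Given an upper bound $h$ on the highway dimension and $0<\eps<1$, a $(1+\eps)$-approximation for this problem can be computed in
time $2^{O(p)}(2/\eps)^{O(kh)}\cdot n^{O(1)}$.
\end{thm}
\begin{proof}
A solution of cost $0$, if one exists, is found by taking the lightest vertices of $K\cap F$. For positive radii we adapt
Algorithm~\ref{alg:test}. In line~\ref{ln:dp} we use Lemma~\ref{lem:dp} to find a lightest set of at most $k$ suppliers satisfying
$Q$, and abort if there is none of weight at most $W$. We also keep a set $O$ of outliers, initially empty. We return $C$ if
$K\setminus O\subseteq B_C(1+\eps)$, and otherwise choose the uncovered vertex $q$ from $K\setminus O$. While $|O|<p$, a round has
the additional option of adding $q$ to $O$ and proceeding directly to the next round.

The correct branch takes this option exactly if $\dist(q,C^*)>1$, which happens at most $p$ times. In all other rounds
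$\dist(q,C^*)\le1$. This is the only consequence of $B_{C^*}(1)=V$ used in defining the correct branch and in
Lemmas~\ref{lem:progress} and~\ref{lem:count}, so these remain valid. A branch now has at most $m+p+1$ rounds with $10$ options
each, which gives the running time.
\end{proof}

\textbf{The \pname{$(k,\mathcal F)$-Partition} problem.} It is shown in~\cite[Section~5]{Feldmann} how to turn an
$\alpha$-approximation for \pname{$k$-Center} into a $2\alpha R$-approximation for this problem, when all graphs of the family
$\mathcal F$ have radius at most $R$. The argument is given there for $\alpha=3/2$ and does not depend on this value. Hence
Theorem~\ref{thm:alg} improves the ratio $3R$ to $(2+\eps)R$, in time $(2/\eps)^{O(kh)}\cdot n^{O(1)}$.

\medskip
\textbf{Norm objectives.} An \emph{$\eps$-scattering} is a sequence of vertex pairs $(c_1,q_1),\dots,(c_N,q_N)$ with
$\dist(c_i,q_i)>1+\eps$ for all $i$, and $\dist(c_j,q_i)\le1$ for all $i<j$. Consider a class of finite metrics that is closed under
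scaling and in which the length of $\eps$-scatterings is bounded by a function of $\eps$. Abbasi et al.~\cite{Abbasi} prove that on
such a class any efficiently computable monotone norm of the client-to-center distances can be minimized within a factor $1+\eps$,
by a randomized algorithm running in time $f(k,\eps)\cdot n^{O(1)}$. By the next proposition this applies to graphs of highway
dimension at most $h$, with $f$ also depending on $h$.

\begin{prop}
For $0<\eps<1$, every $\eps$-scattering in a graph of highway dimension $h$ has length at most $2^{2^{O(h/\eps)}}$.
\end{prop}
\begin{proof}
Colour each pair $i<j$ with the least $t\in T\cup\{1/3\}$ such that $\dist(c_j,q_i)\le t$. By Ramsey's theorem there is a
subsequence of length $N'=\Omega(\log N)$ in which all pairs have the same colour $t$. We renumber it from $1$ to $N'$ and show that
$N'\le2^{O(h/\eps)}$. If $t=1/3$ then $N'\le2$, as otherwise the walk $c_2,q_1,c_3,q_2$ would give $\dist(c_2,q_2)\le1$.

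Let $t\in T$. By Lemma~\ref{lem:hubs} for $S=\{q_1,c_{N'}\}$, a set of at most $2h$ hubs hits all paths $P(c_j,q_i)$ with $i<j$.
Label the pair $(i,j)$ with such a hub $x$ on its path and with the number $\lfloor\dist(c_j,x)/\eps\rfloor$. If $i<j<l$ and the pairs
$(i,j)$ and $(j,l)$ had the same label, then
\[
\dist(c_j,q_j)\le\dist(c_j,x)+\dist(x,q_j)\le\eps+\dist(c_l,x)+\dist(x,q_j)\le1+\eps,
\]
which is impossible. Let $\Lambda_j$ be the set of labels of the pairs $(i,j)$ with $i<j$. For $j<l$ the label of $(j,l)$ thus lies in
$\Lambda_l\setminus\Lambda_j$. So the sets $\Lambda_j$ are distinct, and $N'\le2^{2h(1+1/\eps)}$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:eth} fixes $k$ and $\eps$ and lets $h$ grow. It does not exclude faster algorithms when $k$ is much larger than $h$.
For constant $h$ and $\eps$, Theorem~\ref{thm:const} rules out polynomial time unless P${}={}$NP, but a running time of
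$2^{o(k)}\cdot n^{O(1)}$ may be possible. Also, Lemma~\ref{lem:eth-hd} relies on the radius $2r$ in Definition~\ref{dfn:spc}, and we do
not know whether the same lower bound holds for the restrictive definition.

We made no attempt to optimize $h_0$. What is the smallest highway dimension at which the ratio $2$ cannot be beaten in polynomial time?
Finally, it would be interesting to know whether \pname{$k$-Median} and \pname{$k$-Means} have approximation schemes under
Definition~\ref{dfn:spc} whose running time is single-exponential in $kh$.

\end{document}
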